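\documentclass[11pt,reqno]{amsart}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\dd}{\,\mathrm d}
\newcommand{\RR}{\mathbb R}
\newcommand{\Q}{\mathcal Q}
\newcommand{\X}{\mathsf X}
\newcommand{\Per}{\operatorname{Per}}

\begin{document}

\title[Regular polygons and the attractive Robin eigenvalue]{Maximality of regular polygons for the first Robin eigenvalue with negative parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $N\ge4$ and every Robin parameter $\alpha<0$, we prove that the regular $N$-gon is a strict, nondegenerate local maximizer of the first Robin eigenvalue among $N$-gons of the same area. We also prove a sharp global inequality for all $\alpha<0$. A convex polygon with at most $N$ sides, perimeter $L$ and exterior angles $2\theta_i$ has first eigenvalue at most that of the regular $N$-gon of inradius $L/(2\sum\tan\theta_i)$. It follows that the regular polygon is the unique global maximizer at fixed area $A$ among tangential polygons for every $\alpha<0$, and among all convex polygons when $|\alpha|\sqrt A\le2$.

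Both results come from cutting the ground state of the regular polygon into pieces and reassembling them on the competitor. Two divergence-free tensors express the resulting energies through a few scalars, which are controlled by the signs of the Hessian of the ground state. The arguments need neither asymptotic expansions in $N$ or $\alpha$ nor computer assistance. The unrestricted global inequality at fixed area is not proved here.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
The first Robin eigenvalue of a bounded Lipschitz domain $\Omega\subset\RR^2$ is
\[
 \lambda_1^\alpha(\Omega)=\min_{v\in H^1(\Omega)\setminus\{0\}}
 \frac{\int_\Omega|\nabla v|^2+\alpha\int_{\partial\Omega}v^2}{\int_\Omega v^2}.
\]
P\'olya and Szeg\H{o} \cite{PS} conjectured that the regular $N$-gon minimizes the first Dirichlet eigenvalue among $N$-gons of given area. Bogosel and Bucur \cite{BB} studied local minimality through the Hessian. The conjecture was recently proved by Wang \cite{Wang1} and Li \cite{Li}, and Wang \cite{Wang2} extended it to every $\alpha>0$. These proofs divide the polygon into cells with Neumann conditions on the cuts, which bounds the eigenvalue from below.

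For $\alpha<0$ the regular polygon is expected to be the \emph{maximizer}. An upper bound is then needed, so the cell method does not apply. The area constraint is delicate even without corners. Bareket \cite{Bareket} conjectured that the disk is the maximizer, and Ferone, Nitsch and Trombetti \cite{FNT} proved this for nearly circular domains. Freitas and Krej\v{c}i\v{r}\'{\i}k \cite{FK} disproved it in general by means of annuli, and the exact threshold in $\alpha$ was found in \cite{DSZ}. At fixed perimeter the disk is optimal for all $\alpha<0$ \cite{AFK,BFNT,Many}.

For polygons, Krej\v{c}i\v{r}\'{\i}k, Lotoreichik and Vu \cite{KLV} proved that the equilateral triangle is a local maximizer when $|\alpha|$ is small. Clutterbuck and Larsen-Scott \cite{CLS} treated local maximality of the square. Existence questions are considered in \cite{CCP}. For general $N$, Chen and Cheng \cite{CC} showed that the eigenvalue of the regular $N$-gon increases strictly with $N$, at fixed area and at fixed perimeter. We know of no published result on the optimality of the regular $N$-gon for $N\ge5$, even a local one. In this range the ground state is not explicit. Moreover, it concentrates at the corners as $\alpha\to-\infty$ \cite{LP}, so the effect of changing the side lengths becomes exponentially small.

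\subsection{Main results}
Let $R$ be a regular $N$-gon and $P$ an $N$-gon. We write $\delta(P,R)$ for the largest distance between corresponding vertices, minimized over rigid motions and cyclic relabellings.

\begin{theorem}\label{thm:local}
Let $N\ge4$ and $\alpha<0$, and let $R$ be a regular $N$-gon. There are $c_0,\delta_0>0$ such that every $N$-gon $P$ with $|P|=|R|$ and $\delta(P,R)<\delta_0$ satisfies
\[
 \lambda_1^\alpha(P)\le\lambda_1^\alpha(R)-c_0\,\delta(P,R)^2 .
\]
\end{theorem}

The second result is global. For a convex polygon $P$ with area $A$, perimeter $L$ and exterior angles $2\theta_i$, put
\[
 T=\sum_i\tan\theta_i,\qquad \rho(P)=\frac{L}{2T}.
\]
If $P$ is tangential, that is, circumscribed about a circle, then $\rho(P)$ is its inradius.

\begin{theorem}\label{thm:global}
Let $N\ge4$ and $\alpha<0$. Let $P$ be a convex polygon with at most $N$ sides, and let $R$ be the regular $N$-gon of inradius $\rho(P)$. Then $\lambda_1^\alpha(P)\le\lambda_1^\alpha(R)$, with equality only if $P$ is congruent to $R$.
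\end{theorem}

\begin{corollary}[Global maximality at fixed area]\label{cor:area}
Let $N\ge4$ and $\alpha<0$. Let $P$ be a convex polygon with at most $N$ sides, and let $R$ be the regular $N$-gon of the same area $A$. Assume one of the following:
\begin{enumerate}
\item[(i)] $P$ is tangential or, more generally, $L^2N\tan(\pi/N)\le4AT^2$;
\item[(ii)] $|\alpha|\sqrt A\le2$.
\end{enumerate}
Then $\lambda_1^\alpha(P)\le\lambda_1^\alpha(R)$, with equality only if $P$ is congruent to $R$.
\end{corollary}

Since $T\ge N\tan(\pi/N)$, Theorem~\ref{thm:global} and Lemma~\ref{lem:dilation} below also give the inequality at fixed perimeter. Taking for $P$ a regular polygon with $N-1$ sides recovers the monotonicity theorems of \cite{CC} for $\alpha<0$. For tangential polygons with $\alpha>0$, see \cite{GHLY}.

These results stop short of the full conjecture at fixed area. Convex polygons that are far from $R$ and satisfy neither (i) nor (ii) are not covered, and nonconvex polygons are not treated.

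\subsection{Outline of the proof}
Section~\ref{sec:ground} shows that the ground state $u$ of $R$ is log-convex and determines the signs of some of its second derivatives. As in \cite{CC}, we work on the fundamental triangle and test equations against negative parts. The idea of testing two components of the Hessian together is taken from Zhang's study of the Dirichlet hexagon \cite[\S2.1]{Zhang}. Section~\ref{sec:stress} reduces the integrals we need to three scalars $E$, $M$ and $b$.

In Section~\ref{sec:second} we attach rigid copies of $u$ to the $2N$ half-sides of a nearby polygon. Rigid reassembly of a symmetric function is in the spirit of Dubinin's dissymmetrization \cite{Dubinin}. The energy of the resulting function is $(E-r)I/r$ to second order, where $r$ is the inradius and $-I$ is the signed area enclosed by the centers of the copies. This has the right sign only for weak coupling. We therefore add to each copy a directional derivative of $u$, which moves mass towards short sides and sharp corners. Section~\ref{sec:close} shows that this correction always makes the energy negative.

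Section~\ref{sec:global} treats arbitrary convex polygons, on which the pieces may overlap. We take their maximum and split its energy into a perimeter term, an area term and a square. Each part behaves well under intersection of sublevel sets. For functions of the distance to the boundary, this reduces to the method of parallel coordinates \cite{PW,AFK}.

\section{Log-convexity and Hessian signs of the ground state}\label{sec:ground}

Fix $N\ge4$ and put $\theta=\pi/N$, $q=\tan\theta$, $c=\cos\theta$. Since $\lambda_1^\alpha(R)<0$ and $\lambda_1^\alpha(\tau\Omega)=\tau^{-2}\lambda_1^{\tau\alpha}(\Omega)$, we may dilate $R$ and $P$ together and assume
\[
 \alpha=-\gamma<0,\qquad \lambda_1^{-\gamma}(R)=-1 .
\]
Let $r$ be the inradius of $R$ in this normalization, and set
\[
 \Q_\Omega[v]=\int_\Omega\bigl(|\nabla v|^2+v^2\bigr)-\gamma\int_{\partial\Omega}v^2 .
\]
Then $\lambda_1^{-\gamma}(P)+1\le\Q_P[v]/\int_Pv^2$ for every nonzero $v\in H^1(P)$.

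Center $R$ at the origin, with one side on the line $s=r$. Its fundamental triangle is
\[
 D=\{(s,t):0<s<r,\ 0<t<qs\},
\]
with edges $\Gamma_R\subset\{s=r\}$, $\Gamma_0\subset\{t=0\}$ and $\Gamma_\theta\subset\{t=qs\}$. Put $V=(r,qr)$, $e=(\cos\theta,\sin\theta)$ and $n=(-\sin\theta,\cos\theta)$. In $\Q_D$ the boundary integral is taken over $\Gamma_R$ only.

Let $u$ be the ground state with $u(0)=1$, so that $\Delta u=u$ in $R$ and $\partial_\nu u=\gamma u$ on $\partial R$. It has all the symmetries of $R$ and is smooth away from the vertices. By \cite[Lemma~2.1]{CC}, $u$ is positive on $\overline D$, belongs to $C^2(\overline D)$, and has second derivatives in $H^1(D)$. For $\Omega=R$ or $D$ we have the ground-state representation
\begin{equation}\label{eq:gs}
 \Q_\Omega[v]=\int_\Omega u^2\,|\nabla(v/u)|^2 .
\end{equation}

Write $w=\log u$, $H=D^2w$ and $\mathcal L=\Delta+2\nabla w\cdot\nabla$. Differentiating $\Delta w+|\nabla w|^2=1$ gives
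\begin{equation}\label{eq:H}
 \operatorname{div}(u^2H)=0,\qquad \mathcal LH=-2H^2 .
\end{equation}
The normal derivative of $w$ is constant on each edge of $D$. Hence $H$ is diagonal there in the frame formed by the tangent and the normal. On $\Gamma_R$ we also have
\begin{equation}\label{eq:Hside}
 \partial_sw_{tt}=0,\qquad \partial_sw_{ss}=-\partial_s|\nabla w|^2=-2\gamma w_{ss}.
\end{equation}
At $V$ the matrix $H$ is diagonal in two different frames, so
\begin{equation}\label{eq:vertex}
 \nabla w(V)=(\gamma,\gamma q),\qquad H(V)=\tfrac12(1-\gamma^2/c^2)\,\mathrm{Id}.
\end{equation}

\begin{lemma}[Log-convexity]\label{lem:convex}
We have $\gamma<c$, and $H\ge0$ on $\overline R$. Moreover, $0\le w_t\le\gamma q$ on $\Gamma_R$, and
\begin{equation}\label{eq:gamma}
 \gamma\le(1-\gamma^2)\,r .
\end{equation}
\end{lemma}

\begin{proof}
The vector $p=(\gamma,\gamma q)$ satisfies $p\cdot\nu\le\gamma$ on $\partial R$, strictly on some sides. For $v=\exp(p\cdot x)$ the divergence theorem therefore gives $0\le\Q_R[v]<(1-|p|^2)\int_Rv^2$. Thus $\gamma<c$, and $H>0$ at the vertices.

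Suppose that the least eigenvalue of $H$ has a negative minimum at $x_0$, with unit eigenvector $a$. Then $w_{aa}$ is nonconstant, attains its minimum at $x_0$, and satisfies $\mathcal Lw_{aa}\le0$. By the strong maximum principle $x_0$ lies on an open side, which we take to be on $s=r$. There we may choose $a$ to be a coordinate direction. The Hopf lemma gives $\partial_sw_{aa}(x_0)<0$, whereas \eqref{eq:Hside} gives $\partial_sw_{aa}(x_0)\ge0$. Hence $H\ge0$.

Along $\Gamma_R$ the function $w_t$ therefore increases from $0$ to $\gamma q$. Its derivative is $w_{tt}\le\Delta w\le1-\gamma^2$, and integrating over $(0,qr)$ gives \eqref{eq:gamma}.
\end{proof}

\begin{lemma}[Signs of second derivatives]\label{lem:signs}
In $D$ we have $u_t\ge0$, $u_{st}\ge0$, $u_{ss}\ge u_{tt}$ and $w_{tt}\ge w_{ss}$.
\end{lemma}

\begin{proof}
The first inequality follows from $w_{tt}\ge0$. If $N=4$, then $u=\cosh(s/\sqrt2)\cosh(t/\sqrt2)$ and the others are immediate. Let $N\ge5$, so that $\cos2\theta>0$.

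The functions $Z=u_{ss}-u_{tt}=u-2u_{tt}$ and $Y=2u_{st}$ solve $\Delta v=v$. On $\Gamma_0$ we have $Z_t=Y=0$. On $\Gamma_R$ we have $Z_s=\gamma Z$ and $Y=2\gamma u_t\ge0$. By \eqref{eq:vertex}, both functions are positive near $V$. On $\Gamma_\theta$, evenness of $u$ gives
\begin{equation}\label{eq:pair}
 (Z,Y)\parallel(\cos2\theta,\sin2\theta),\qquad \cos2\theta\,\partial_nZ+\sin2\theta\,\partial_nY=0 .
\end{equation}
The pair of negative parts $(Z_-,Y_-)$ is then also parallel to $(\cos2\theta,\sin2\theta)$ on $\Gamma_\theta$. Test the two equations with $Z_-$ and $Y_-$, and add. The terms on $\Gamma_\theta$ cancel, leaving $\Q_D[Z_-]+\Q_D[Y_-]=0$. By \eqref{eq:gs}, $Z_-$ and $Y_-$ are multiples of $u$. They vanish near $V$, hence everywhere.

For the last inequality, fix $\varepsilon>0$ and redefine
\[
 Z=u^2(w_{tt}-w_{ss})+\varepsilon\cos2\theta,\qquad Y=-2u^2w_{st}+\varepsilon\sin2\theta .
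\]
The trace-free part of $H^2$ is $\Delta w$ times that of $H$. So \eqref{eq:H} shows that $Z$ and $Y$ solve $\operatorname{div}(u^{-2}\nabla v)=0$. They again satisfy \eqref{eq:pair} and are positive near $V$. In addition, $Y>0$ on $\Gamma_0\cup\Gamma_R$ and $Z_t=0$ on $\Gamma_0$. On $\Gamma_R$, \eqref{eq:Hside} gives $Z_s=2\gamma u^2w_{tt}\ge0$. The same test now yields
\[
 \int_Du^{-2}\bigl(|\nabla Z_-|^2+|\nabla Y_-|^2\bigr)=-\int_{\Gamma_R}u^{-2}Z_-Z_s\le0 .
\]
Thus $Z_-$ is constant, hence zero. Let $\varepsilon\downarrow0$.
\end{proof}

\begin{lemma}[Dilations]\label{lem:dilation}
For fixed $N\ge4$ and $\alpha<0$, the first eigenvalue of the regular $N$-gon increases strictly with its inradius.
\end{lemma}

\begin{proof}
The eigenvalue is simple, so we may differentiate the Rayleigh quotient of $\tau R$ at $\tau=1$. In our normalization the derivative has the sign of
\[
 \gamma\int_{\partial R}u^2-2\int_R|\nabla u|^2=\int_R\bigl(u^2-|\nabla u|^2\bigr)=\int_Ru^2\operatorname{tr}H>0 .
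\]
Every regular $N$-gon and every $\alpha<0$ can be brought to this normalization.
\end{proof}

\section{Stress identities and the profile along the apothem}\label{sec:stress}

For $0\le s\le r$ put
\[
 f(s)=u(s,0),\qquad y=f'/f,\qquad j=f\,u_{tt}(s,0)=f^2w_{tt}(s,0),\qquad m=f^2-f'^2 .
\]
Then $f(0)=1$, $y(0)=0$, $y(r)=\gamma$, $j=f(f-f'')$ and $m'=2yj$. By Lemma~\ref{lem:convex}, $y$ is nondecreasing, so $0\le y\le\gamma<1$. Lemma~\ref{lem:signs} gives
\begin{equation}\label{eq:ode}
 \tfrac12m\le j\le\tfrac12f^2,\qquad \tfrac12-y^2\le y'\le\tfrac12(1-y^2).
\end{equation}
With $U=f(r)$, define
\begin{gather*}
 E=\int_0^rj=\int_0^r(f^2+f'^2)-\gamma U^2,\qquad M=m(r)-1=2\int_0^ryj,\\
 b=c\int_{\Gamma_\theta}\bigl(u^2+|\nabla u|^2\bigr)-r .
\end{gather*}
Both $E$ and $M$ are positive by \eqref{eq:ode}.

\begin{lemma}[Two identities]\label{lem:identities}
With $|H|$ the Hilbert--Schmidt norm,
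\[
 \int_Du^2|H|^2=\gamma qE,\qquad
 b+r=\frac1q\int_{\Gamma_R}\bigl[(1-\gamma^2)u^2+u_t^2\bigr].
\]
\end{lemma}

\begin{proof}
Integrate $\operatorname{div}(u^2H)=0$ over $D$. Since $H$ is diagonal on each edge, the two components read
\[
 \int_{\Gamma_R}u^2w_{ss}=\sin\theta\int_{\Gamma_\theta}u^2w_{nn},\qquad
 E=\cos\theta\int_{\Gamma_\theta}u^2w_{nn}.
\]
Hence $\int_{\Gamma_R}u^2w_{ss}=qE$. Next, $u^2|H|^2=\operatorname{div}(u^2H\nabla w)$. The flux of $u^2H\nabla w$ vanishes on $\Gamma_0\cup\Gamma_\theta$ and equals $\gamma u^2w_{ss}$ on $\Gamma_R$. This proves the first identity.

The tensor $(u^2+|\nabla u|^2)\mathrm{Id}-2\nabla u\otimes\nabla u$ is also divergence-free. The $s$-component of its total flux through $\partial D$ gives
\[
 \int_{\Gamma_R}\bigl[(1-\gamma^2)u^2+u_t^2\bigr]=\sin\theta\int_{\Gamma_\theta}\bigl(u^2+|\nabla u|^2\bigr),
\]
which is the second identity.
\end{proof}

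\begin{lemma}[Vertex versus midpoint]\label{lem:omega}
The number $\omega=rM/b$ satisfies $0<\omega\le1$ and
\[
 \frac{(1-\omega)^2}{q^2}\le\gamma r\Bigl(1+\frac1M\Bigr).
\]
\end{lemma}

\begin{proof}
Put $\eta=\gamma q^2r$. On $\Gamma_R$, Lemma~\ref{lem:convex} gives $U\le u\le U\exp(\gamma qt)$ and $w_t^2\le\gamma^2q^2\le(1-\gamma^2)\eta$. Since $(1-\gamma^2)U^2=1+M$, Lemma~\ref{lem:identities} yields
\[
 1\le\frac{b+r}{r(1+M)}\le(1+\eta)\,\frac{\sinh\eta}{\eta}\,\exp\eta\le\exp(2\eta).
\]
Let $x=\eta(1+1/M)$. By convexity of the exponential,
\[
 1\le\frac1\omega\le1+\Bigl(1+\frac1M\Bigr)\bigl(\exp(2\eta)-1\bigr)\le\exp(2x).
\]
Hence $1-\omega\le1-\exp(-2x)\le2x/(1+x)\le\sqrt x$.
\end{proof}

\begin{lemma}[Profile bounds]\label{lem:profile}
We have $\gamma\ge2^{-1/2}\tanh(r/\sqrt2)$ and
\[
 \frac Er\le\chi(r):=\frac3{16}+\frac{\sinh r}{4r}+\frac{\sinh2r}{32r},\qquad
 M\ge\sqrt2\,E-\frac r{2\sqrt2}-\frac14 .
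\]
The function $\chi$ is increasing, with $\chi(1.9)<0.99$, $\chi(2.5)<1.73$ and $\chi(3)<3.13$. In particular, $E<r$ whenever $r\le1.9$.
\end{lemma}

\begin{proof}
Integrating the bounds for $y'$ in \eqref{eq:ode} gives $2^{-1/2}\tanh(s/\sqrt2)\le y\le\tanh(s/2)$. Thus $f\le\cosh^2(s/2)$ and $j\le\frac12\cosh^4(s/2)$. The mean of the last function on $(0,r)$ is $\chi(r)$.

For the bound on $M$, put $f_\pm=f\pm\sqrt2f'$. By \eqref{eq:ode} we have $f''\ge f/2$. Therefore $f_-'\le-f_-/\sqrt2$ and $(f_+f_-)'=2f'(f-2f'')\le0$. Wherever $f_->0$, it follows that
\[
 ff_-=\tfrac12(f_-^2+f_+f_-)\le\tfrac12\bigl(1+\exp(-\sqrt2s)\bigr).
\]
Using $0\le j\le f^2/2$, we obtain
\[
 \sqrt2E-M=\sqrt2\int_0^r\frac{f_-}f\,j\le\frac1{\sqrt2}\int_{\{f_->0\}}ff_-\le\frac r{2\sqrt2}+\frac14 .\qedhere
\]
\end{proof}

\section{Rigid transplantation and the second variation}\label{sec:second}

Let $e_k=(\cos k\theta,\sin k\theta)$ for $k\in\mathbb Z/2N\mathbb Z$, and let $e_k^\perp$ be its rotation by $\pi/2$. The ray in direction $e_k$ passes through the midpoint of a side of $R$ if $k$ is even, and through a vertex if $k$ is odd. Let $D_k$ be the copy of $D$ between rays $k$ and $k+1$.

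For a real sequence $x=(x_k)$, define $\X_k(x)\in\RR^2$ by $\X_k\cdot e_k=x_k$ and $\X_k\cdot e_{k+1}=x_{k+1}$. Then
\begin{equation}\label{eq:X}
 |\X_k|^2=\frac{x_k^2+x_{k+1}^2-2c\,x_kx_{k+1}}{\sin^2\theta},\qquad
 \X_k-\X_{k-1}=(\mathcal Dx)_k\,e_k^\perp,
\end{equation}
where $(\mathcal Dx)_k=(x_{k+1}+x_{k-1}-2c\,x_k)/\sin\theta$. The closed polygon with vertices $\X_k(x)$ has signed area $-I(x)$, where
\[
 I(x)=-\frac12\sum_kx_k(\mathcal Dx)_k .
\]
Let $\mathcal H$ be the space of sequences whose Fourier coefficients vanish at the frequencies $0$, $\pm1$ and $N$. The symbol of $\mathcal D$ at frequency $l$ is $2(\cos l\theta-c)/\sin\theta$. Hence $\mathcal D$ is invertible on $\mathcal H$, and $I$ is positive definite there.

Now let $P$ be an $N$-gon with $|P|=|R|$ and $\delta=\delta(P,R)$ small, placed so that its vertices are within $\delta$ of those of $R$. All error terms in this section are uniform in $P$. For even $k$, write the length of the corresponding side of $P$ as $2qr+\xi_k$. For odd $k$, write the exterior angle at the corresponding vertex as $2(\theta+\vartheta_k)$, and put $\xi_k=-2r\vartheta_k/c$. Then
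\[
 \sum_{k\text{ odd}}\xi_k=0,\qquad C^{-1}\delta\le|\xi|\le C\delta ,
\]
the latter because sides and angles determine $P$ up to a rigid motion, with Lipschitz dependence.

Each $D_k$ contains one vertex of $R$ and half of one side. Let $g_k$ be the orientation-preserving rigid motion that takes this vertex to the corresponding vertex of $P$, and this half-side along the corresponding side of $P$. Put $z_k=g_k(0)$.

\begin{lemma}[The area constraint]\label{lem:area}
There is $h\in\mathcal H$ such that
\[
 \xi=\mathcal Dh+O(\delta^2),\qquad r\sum_{k\text{ even}}\xi_k=I(h)+O(\delta^3).
\]
In particular, $I(h)$ is comparable to $\delta^2$.
\end{lemma}

\begin{proof}
For even $k$, the motion $g_k$ differs from $g_{k-1}$ by a translation of signed length $\xi_k$ along the side. For odd $k$, it differs by a rotation through $2\vartheta_k$ about the vertex, which is at distance $r/c$ from $z_k$. In both cases
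\[
 z_k-z_{k-1}=\xi_ke_k^\perp+O(\delta^2).
\]
Summing over $k$ shows that the Fourier coefficients of $\xi$ at $\pm1$ are $O(\delta^2)$.

Let $A_z=O(\delta^2)$ be the signed area of the closed polygon with vertices $z_k$. As an oriented chain, $P$ is the sum of this polygon, the triangles $g_k(D_k)$, one rectangle for each side, and one isosceles triangle for each vertex. Therefore
\[
 |P|=A_z+|R|+r\sum_{k\text{ even}}\xi_k-\frac{r^2}{2c^2}\sum_{k\text{ odd}}\sin2\vartheta_k .
\]
The last sum is $O(\delta^3)$, so $r\sum_{k\text{ even}}\xi_k=-A_z+O(\delta^3)$. Thus the coefficients of $\xi$ at $0$ and $N$ are also $O(\delta^2)$.

Choose $h\in\mathcal H$ so that $\mathcal Dh$ is the orthogonal projection of $\xi$ onto $\mathcal H$. By \eqref{eq:X}, the points $z_k$ agree with a common translate of the points $\X_k(h)$ up to $O(\delta^2)$. Hence $A_z=-I(h)+O(\delta^3)$.
\end{proof}

\begin{proposition}[Second-order upper bound]\label{prop:second}
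For every sequence $x=O(\delta)$ there is $v\in H^1(P)$ with $\int_Pv^2=\int_Ru^2+o(1)$ and
\begin{align*}
 \Q_P[v]\le{}&\frac{E-r}r\,I(h)+M\Bigl(\sum_{k\text{ even}}\xi_kx_k+\frac1\omega\sum_{k\text{ odd}}\xi_kx_k\Bigr)\\
 &+\gamma qE\sum_k|\X_k(x)|^2+o(\delta^2).
\end{align*}
\end{proposition}

\begin{proof}
\emph{Step 1: the rigid part.} The bisectors of the angles of $P$ and the perpendicular bisectors of its sides pass within $O(\delta)$ of the origin. Outside a disk $B$ of radius $C\delta$ they cut $P$ into $2N$ cells. On the $k$th cell put $v_0=u\circ g_k^{-1}$. Reflection in a dividing line exchanges the two adjacent copies of $R$, so $v_0$ is continuous.

On $2B\setminus B$ we have $v_0=1+O(\delta^2)$ and $\nabla v_0=O(\delta)$. Multiply $v_0-1$ by a cutoff that vanishes on $B$ and equals one outside $2B$. This extends $v_0$ to $P$, with the same bounds on $2B$.

Put $\Lambda=u^2+|\nabla u|^2-1$. This function is $C^1$, is $O(\delta^2)$ near the origin, and has zero normal derivative on $\Gamma_0$ and $\Gamma_\theta$. Consider the cell adjacent to side $k$ and vertex $k'$. In its own coordinates, and away from $2B$, it is obtained from $D$ by two changes. A strip of signed width $\xi_k/2$ is added along $\Gamma_0$. A sector with apex $V$ and signed angle $\vartheta_{k'}$ is removed along $\Gamma_\theta$. The contribution of the cell to $\Q_P[v_0]-|P|$ is therefore
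\[
 \Q_D[u]-|D|+\frac{\xi_k}2(E-r)-\vartheta_{k'}\int_{\Gamma_\theta}\Lambda\,\varrho\dd\varrho+o(\delta^2),
\]
where $\varrho$ is the distance from $V$. Now sum over the cells, using $\Q_D[u]=0$, $\sum\vartheta_{k'}=0$, $|P|=|R|$ and Lemma~\ref{lem:area}. We get
\begin{equation}\label{eq:rigid}
 \Q_P[v_0]=\frac{E-r}r\,I(h)+o(\delta^2).
\end{equation}

\emph{Step 2: the correction.} Define $\psi=\X_k(x)\cdot\nabla u$ on $D_k$. On ray $k$ the gradient of $u$ is parallel to $e_k$, so $\psi=x_k\,\partial_{e_k}u$ from both sides. Thus $\psi$ is Lipschitz on $R$ with constant $O(\delta)$, and $\psi(0)=0$. By \eqref{eq:gs} and Lemma~\ref{lem:identities},
\[
 \Q_R[\psi]=\sum_k\int_{D_k}u^2|H\X_k|^2\le\gamma qE\sum_k|\X_k|^2 .
\]
Transfer $\psi$ to a function $\tilde\psi$ on $P$ by the piecewise affine map that fixes the origin and matches the vertices. Then $\Q_P[\tilde\psi]=\Q_R[\psi]+O(\delta^3)$. We take $v=v_0+\tilde\psi$.

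\emph{Step 3: the mixed term.} Outside $2B$, the function $v_0$ solves the equation in each cell and satisfies the Robin condition on $\partial P$. The disk $2B$ contributes $O(\delta^4)$. So, up to this error, $\Q_P(v_0,\tilde\psi)$ is a sum of integrals over the dividing lines. Each integrand is $\tilde\psi$ times the sum of the two outward normal derivatives of $v_0$.

For even $k$ this sum is $-2u_t(s,-\xi_k/2)=\xi_ku_{tt}(s,0)+o(\delta)$, while $\tilde\psi=x_kf'(s)+O(\delta^2)$. Since $2f'u_{tt}=m'$, the contribution is
\[
 \tfrac12M\xi_kx_k+o(\delta^2).
\]

For odd $k$, write $F(\sigma)=u(\sigma e)$ for $0\le\sigma\le r/c$, so that $\varrho=r/c-\sigma$. In the coordinates of the cell, the dividing line consists of the points $V-\varrho(e\cos\vartheta_k+n\sin\vartheta_k)$. Its outward normal is $n\cos\vartheta_k-e\sin\vartheta_k$. The sum of the normal derivatives is therefore $-2\vartheta_k(\varrho\,u_{nn}+F')+o(\delta)$, while $\tilde\psi=x_kF'+O(\delta^2)$. On $\Gamma_\theta$ we have $2F'u_{nn}=(F^2-F'^2)'$. An integration by parts gives
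\[
 \int_0^{r/c}\bigl(\varrho\,u_{nn}+F'\bigr)F'\dd\sigma=\frac12\int_0^{r/c}\bigl(F^2+F'^2-1\bigr)\dd\sigma=\frac b{2c}.
\]
Up to $o(\delta^2)$, the contribution is $-\vartheta_kx_kb/c=M\xi_kx_k/(2\omega)$.

Adding twice these contributions to \eqref{eq:rigid} and to the bound of Step~2 proves the proposition.
\end{proof}

\section{A discrete Wirtinger inequality and local maximality}\label{sec:close}

Given $h\in\mathcal H$, let $h^\omega_k=h_k$ for even $k$ and $h^\omega_k=\omega h_k$ for odd $k$. This choice cancels the factor $1/\omega$ in Proposition~\ref{prop:second}. Its cost is controlled by
\[
 d=\frac{(1-\omega)^2}{q^2},\qquad K=4+d .
\]

\begin{lemma}[Weighted Wirtinger inequality]\label{lem:wirtinger}
For every $h\in\mathcal H$,
\[
 q\sum_k|\X_k(h^\omega)|^2\le K\,I(h).
\]
\end{lemma}

\begin{proof}
For $-N/2<l\le N/2$, let $a_l$ and $a_l'$ be the sums of $N^{-1/2}h_k\exp(-\mathrm i\,lk\theta)$ over even and over odd $k$, respectively. Put $C_l=\cos l\theta\ge0$. By \eqref{eq:X} and Parseval's identity,
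\begin{align*}
 \sin\theta\;I(h)&=\sum_l\bigl[c\,|a_l|^2+c\,|a_l'|^2-2C_l\operatorname{Re}(a_l\overline{a_l'})\bigr],\\
 \sin\theta\;q\sum_k|\X_k(h^\omega)|^2&=\frac2c\sum_l\bigl[|a_l|^2+\omega^2|a_l'|^2-2c\,\omega\,C_l\operatorname{Re}(a_l\overline{a_l'})\bigr].
\end{align*}
We compare the two sums term by term. Since $h\in\mathcal H$, the terms with $l=0$ vanish, and $a_l'=-a_l$ for $l=\pm1$. For $l=\pm1$ the ratio of the terms is $(1+\omega^2+2\omega c^2)/(2c^2)\le3$.

For $|l|\ge2$ we have $0\le C_l\le\cos2\theta$. As $Kc^2\ge2$, it suffices to show that
\[
 (Kc^2-2)(Kc^2-2\omega^2)-c^2\cos^22\theta\,(K-2\omega)^2\ge0 .
\]
Put $a=c^2\in[\frac12,1)$, $p=1-\omega\in[0,1)$ and $G=K-2\omega=2+d+2p$. Then $(1-a)d=ap^2$. The left side divided by $\sin^2\theta$ equals
\[
 (1+4a^2)G^2-2K(G+d)+(1-a)K^2 .
\]
Expanding and using $(1-a)d=ap^2$, we rewrite this as
\[
 4(2a-1)^2+d^2+(2a-1)\,p\,\bigl[8(2a+1)-4p\bigr]+a\,p\,d\,\bigl[16a-(4a+3)p\bigr].
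\]
All four terms are nonnegative.
\end{proof}

\begin{lemma}[The gain exceeds the loss]\label{lem:scalar}
If $E\ge r$, then $\gamma KE(E-r)<M^2r$.
\end{lemma}

\begin{proof}
The case $E=r$ is trivial, so let $x=E/r>1$. Lemma~\ref{lem:profile} gives $r>1.9$, and therefore
\begin{equation}\label{eq:M}
 M\ge\sqrt2\,r\Bigl(x-\frac14-\frac1{4\sqrt2\,r}\Bigr)\ge\sqrt2\,r\,(x-0.35)>1 .
\end{equation}
By Lemma~\ref{lem:omega} and \eqref{eq:gamma},
\[
 \gamma K\le4\gamma+\gamma^2r\Bigl(1+\frac1M\Bigr)\le4\gamma+(r-\gamma)\Bigl(1+\frac1M\Bigr).
\]
The right side increases with $\gamma$, and $\gamma<1$. Using \eqref{eq:M} and $(r-1)/r^2\le1/4$, we get
\[
 \frac{\gamma K}r\le1+\frac3r+\frac{r-1}{rM}\le1+\frac3r+\frac{0.177}{x-1}.
\]
On the other hand, \eqref{eq:M} gives
\[
 \frac{M^2}{E(E-r)}\ge\frac{2(x-0.35)^2}{x(x-1)}=2+\frac{0.6+0.245/x}{x-1}.
\]
It remains to check that
\begin{equation}\label{eq:last}
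 (x-1)\Bigl(\frac3r-1\Bigr)<0.423+\frac{0.245}x .
\end{equation}
This is clear for $r\ge3$. For $r<3$ we have $x\le\chi(r)<3.13$, so the right side exceeds $0.5$. The left side is at most $0.73\cdot0.58<0.43$ when $1.9<r\le2.5$. It is at most $2.13\cdot0.2<0.43$ when $2.5<r<3$. This proves \eqref{eq:last}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Apply Proposition~\ref{prop:second} with $x=\varepsilon h^\omega$, where $\varepsilon\ge0$ does not depend on $P$. By Lemma~\ref{lem:area}, the middle term equals
\[
 \varepsilon M\sum_k\xi_kh_k=-2\varepsilon MI(h)+O(\delta^3).
\]
Lemma~\ref{lem:wirtinger} then gives
\[
 \Q_P[v]\le\Bigl(\frac{E-r}r-2\varepsilon M+\varepsilon^2\gamma KE\Bigr)I(h)+o(\delta^2).
\]
If $E<r$, take $\varepsilon=0$. If $E\ge r$, take $\varepsilon=M/(\gamma KE)$ and use Lemma~\ref{lem:scalar}. In both cases the bracket is a negative constant. Since $I(h)$ is comparable to $\delta^2$ and $\int_Pv^2$ is bounded, the theorem follows.
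\end{proof}

\section{Overlapping corner functions and the global comparison}\label{sec:global}

Let $P$ be any convex polygon with at most $N$ sides. Put $\sigma_i=\tan\theta_i/q$, and complete the list to $N$ entries with zeros. Convexity of the tangent gives
\begin{equation}\label{eq:jensen}
 \sum_{i=1}^N\sigma_i\ge N,\qquad\text{that is,}\qquad T\ge Nq .
\end{equation}
Extend $f$ by $f(s)=1$ for $s\le0$, and put $g=u-f\ge0$ on $D$ and $J=\int_Du_t^2>0$.

Let $W_i\supset P$ be the infinite wedge formed by the two sides at the $i$th vertex. On each half of $W_i$ we use Cartesian coordinates in which that half is $\{s<r,\ t<s\tan\theta_i\}$, with its side on $s=r$. Define on both halves
\[
 v_i(s,t)=\begin{cases}f(s)+\kappa_i\,g(s,t/\sigma_i),&t>0,\\ f(s),&t\le0,\end{cases}
 \qquad \kappa_i=\frac{2\sigma_i^2}{1+\sigma_i^2}.
\]
This is a Lipschitz function on $W_i$. It satisfies $v_i\ge f$, with equality outside the kite $\Omega_i$ formed by the two triangles $\{t>0\}$. By Lemma~\ref{lem:signs}, $v_i$ is nondecreasing in $s$ and in $t$ on each half, so its sublevel sets are connected. In $\Q_{\Omega_i}$ the boundary integral is taken only over $\partial\Omega_i\cap\partial W_i$.

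\begin{lemma}[Energy of one corner]\label{lem:corner}
For each vertex,
\[
 \Q_{\Omega_i}[v_i]\le4J\Bigl[1-\sigma_i-\frac{(1-\sigma_i)^2}{1+\sigma_i^2}\Bigr].
\]
\end{lemma}

\begin{proof}
Put $\Phi=\Q_D[f]=\Q_D[g]$. Lemmas~\ref{lem:convex} and~\ref{lem:signs} give $|w_{st}|\le\sqrt{w_{ss}w_{tt}}\le w_{tt}$. Integrating in $t$, we get $|w_s-y|\le w_t$ in $D$. By \eqref{eq:gs} and $f\le u$,
\[
 \Phi=\int_Df^2\bigl[w_t^2+(w_s-y)^2\bigr]\le2J .
\]
Since $f+\kappa g=u-(1-\kappa)g$, we have $\Q_D[f+\kappa g]=(1-\kappa)^2\Phi$. Stretching $t$ by $\sigma$ multiplies every term of the form by $\sigma$, except the term $\kappa^2J$ from the $t$-derivative, which is divided by $\sigma$. Dropping the index $i$, we obtain
\[
 \tfrac12\Q_{\Omega}[v]=\sigma(1-\kappa)^2\Phi+\kappa^2J\Bigl(\frac1\sigma-\sigma\Bigr)\le2J\,\frac{\sigma(1-\sigma^2)}{1+\sigma^2}.
\]
This is the stated bound.
\end{proof}

\begin{lemma}[Merging the corners]\label{lem:merge}
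Assume $r\le\rho(P)$, and let $v=\max_iv_i$ on $P$. Then
\[
 \Q_P[v]\le E(L-2Tr)+(A-Lr+Tr^2)+\sum_i\Q_{\Omega_i}[v_i].
\]
\end{lemma}

\begin{proof}
\emph{Step 1: splitting the energy.} For a level $\zeta=f(s)\in[1,U]$, $s\ge0$, put $\bar y(\zeta)=y(s)$ and $d_\zeta=r-s$. For $\zeta>U$ put $\bar y(\zeta)=\gamma$ and $d_\zeta=0$. The function $\bar m(\zeta)=\zeta^2(1-\bar y(\zeta)^2)$ is nondecreasing, and $\bar m(1)=1$. Pointwise,
\[
 |\nabla v|^2+v^2=\bigl(|\nabla v|-v\bar y(v)\bigr)^2+\bar m(v)+2v\bar y(v)|\nabla v| .
\]
Let $S_\zeta=\{x\in P:v(x)<\zeta\}$. Since $v\ge U$ on $\partial P$, the coarea and layer-cake formulas give
\begin{equation}\label{eq:split}
\begin{split}
 \Q_P[v]={}&\int_P\bigl(|\nabla v|-v\bar y(v)\bigr)^2+A+\int_1^\infty\bigl(A-|S_\zeta|\bigr)\dd\bar m(\zeta)\\
 &+\int_1^\infty2\zeta\bar y(\zeta)\bigl[\Per(S_\zeta)-L\mathbf 1_{\{\zeta>U\}}\bigr]\dd\zeta-\gamma U^2L .
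\end{split}
\end{equation}
Here $\Per$ denotes the full perimeter in $\RR^2$.

Let $S_{i,\zeta}=\{x\in W_i:v_i(x)<\zeta\}$, so that $S_\zeta=\bigcap_iS_{i,\zeta}$. Let $W_{i,\zeta}$ be the inner parallel wedge of $W_i$ at distance $d_\zeta$. The set $S_{i,\zeta}$ is contained in $W_{i,\zeta}$ and agrees with it outside $\Omega_i$. Put $B_i(\zeta)=|W_{i,\zeta}\setminus S_{i,\zeta}|$. Let $\Delta_i(\zeta)$ be the perimeter of $S_{i,\zeta}$ minus that of $W_{i,\zeta}$, computed after cutting both sets by the same distant line. The square in \eqref{eq:split} vanishes for the function $f$. So the same splitting gives
\begin{equation}\label{eq:splitlocal}
 \Q_{\Omega_i}[v_i]-\Q_{\Omega_i}[f]=\int_{\Omega_i}\bigl(|\nabla v_i|-v_i\bar y(v_i)\bigr)^2+\int_1^\infty B_i\dd\bar m+\int_1^\infty2\zeta\bar y\,\Delta_i\dd\zeta .
\end{equation}

\emph{Step 2: the square.} At almost every point, $(v,\nabla v)=(v_i,\nabla v_i)$ for some $i$. The square for $v_i$ vanishes outside $\Omega_i$. Hence the first integral in \eqref{eq:split} is at most the sum of the first integrals in \eqref{eq:splitlocal}.

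\emph{Step 3: the area.} The normal cones at the vertices of $P$ partition the unit circle. Consider the support function of the inner parallel wedge of $W_i$ at distance $\tau$, integrated over the $i$th cone. The sum of these integrals over $i$ is $L-2T\tau$. By Cauchy's formula, the inner parallel set of $P$ at distance $\tau\le\rho(P)$ has perimeter at most $L-2T\tau$. Integrating in $\tau$ gives
\begin{equation}\label{eq:areabound}
 A-|S_\zeta|\le Ld_\zeta-Td_\zeta^2+\sum_iB_i(\zeta).
\end{equation}

\emph{Step 4: the perimeter.} Define $\widehat\Delta_i$ like $\Delta_i$, with $S_{i,\zeta}$ replaced by its convex hull. By Cauchy's formula, $\widehat\Delta_i$ is the integral over the $i$th normal cone of the support function of $S_{i,\zeta}$ minus that of $W_{i,\zeta}$. The support function of $S_\zeta$ is at most that of each $S_{i,\zeta}$, so
\[
 \Per(\operatorname{conv}S_\zeta)\le L-2Td_\zeta+\sum_i\widehat\Delta_i .
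\]
This also holds if $S_\zeta$ is empty. Indeed, $S_{i,\zeta}$ contains the parallel wedge at distance $r$, so the right side is at least $L-2Tr\ge0$.

Call a \emph{gap} of a set on a line an interval of its complement lying between two consecutive components. Every gap of $S_\zeta$ contains a gap of some $S_{i,\zeta}$. Normalize the invariant measure on lines so that the lines meeting a convex body have measure equal to its perimeter. By Crofton's formula, the number of gaps of $S_\zeta$ has integral at least $\Per(S_\zeta)-\Per(\operatorname{conv}S_\zeta)$. The number of gaps of $S_{i,\zeta}$ has integral exactly $\Delta_i-\widehat\Delta_i$, because a line meets a connected open set if and only if it meets its convex hull. Therefore, for almost every $\zeta$,
\begin{equation}\label{eq:perbound}
 \Per(S_\zeta)\le L-2Td_\zeta+\sum_i\Delta_i(\zeta).
\end{equation}

\emph{Step 5: summation.} Insert Step~2, \eqref{eq:areabound} and \eqref{eq:perbound} into \eqref{eq:split}, and use \eqref{eq:splitlocal}. In the remaining terms substitute $\zeta=f(s)$ and integrate by parts. This gives
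\begin{align*}
 \Q_P[v]\le{}&\int_0^r(f^2+f'^2)\bigl(L-2T(r-s)\bigr)\dd s-\gamma U^2L+(A-Lr+Tr^2)\\
 &+\sum_i\bigl(\Q_{\Omega_i}[v_i]-\Q_{\Omega_i}[f]\bigr).
\end{align*}
Finally,
\[
 \sum_i\Q_{\Omega_i}[f]=2T\Bigl(\int_0^r(f^2+f'^2)\,s\dd s-\gamma rU^2\Bigr),
\]
and the definition of $E$ yields the lemma.
\end{proof}

Combine Lemmas~\ref{lem:corner} and~\ref{lem:merge} with \eqref{eq:jensen}. The bracket in Lemma~\ref{lem:corner} vanishes at $\sigma_i=0$, so the added entries may be included in the sum. Whenever $r\le\rho(P)$, we obtain
\begin{equation}\label{eq:master}
 \Q_P[v]\le(E-r)(L-2Tr)+(A-Tr^2)-4J\sum_{i=1}^N\frac{(1-\sigma_i)^2}{1+\sigma_i^2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Here $r=\rho(P)$, so the first term of \eqref{eq:master} vanishes. Lhuilier's classical inequality states that $4TA\le L^2$, with equality exactly for tangential polygons. Thus $A\le Tr^2$, and $\Q_P[v]\le0$. Hence $\lambda_1^{-\gamma}(P)\le-1$. If equality holds, then $P$ is tangential and all $N$ numbers $\sigma_i$ equal one. So $P$ is the regular $N$-gon of inradius $r$.
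\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:area}]
Now $A=Nqr^2$, and the inequality in (i) says that $\rho(P)\le r$. It holds for tangential polygons, since then $T\rho(P)^2=A=Nqr^2$ and $T\ge Nq$. Whenever $\rho(P)\le r$, the conclusion and its equality case follow from Theorem~\ref{thm:global} and Lemma~\ref{lem:dilation}.

It remains to treat (ii) with $\rho(P)>r$. The product $|\alpha|\sqrt A$ is unchanged by our normalization, so $\gamma r\le\gamma\sqrt{A/\pi}<1.13$. If $r\ge1.9$, the lower bound for $\gamma$ in Lemma~\ref{lem:profile} would give $\gamma r>1.17$. Hence $r<1.9$, and $E<r$ by the same lemma. The first term of \eqref{eq:master} is then negative, and the second is nonpositive by \eqref{eq:jensen}. Therefore $\lambda_1^{-\gamma}(P)<-1$.
\end{proof}

\end{document}
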